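# Stated and internal SLₙ skein algebras over arbitrary rings, including closed surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haïoun proved that the stated skein algebra of a bordered surface represents its internal skein algebra, for $SL_2$ and generic $q$. We prove this for $SL_n$ over every commutative ring and for every $q$. We also prove it for closed surfaces of genus at least two. It follows that the $SL_n$ skein algebra of such a closed surface is flat over $\mathbb Z[q^{\pm1/n}]$ and equals the quantum Hamiltonian reduction at every root of unity. For generic $q$ it is a domain, which answers a question of Baseilhac, Faitg and Roche in type A.

## 1. Results

### Definitions

Fix $n\ge2$, and put $\Lambda=\mathbb Z[v^{\pm1}]$ and $q=v^n$. Let $R$ be a commutative $\Lambda$-algebra and let $O=\mathcal O_q(SL_n)$ over $R$. Write $\mathcal C_b$ for the category of right $O^{\otimes b}$-comodules, $\mathcal C=\mathcal C_1$, and $V$ for the standard comodule. The ribbon twist on $V$ may be either $v^{n^2-1}$ or $(-1)^{n-1}v^{n^2-1}$.

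Let $\mathcal W\subset\mathcal C$ be the full subcategory of tensor products of the quantum exterior powers $\wedge^iV$ and their duals. This is the integral form of the web category of [CKM]. Let $\mathcal W_b\subset \mathcal C_b$ consist of the objects $X=X_1\boxtimes\dots\boxtimes X_b$ with $X_i\in\mathcal W$.

Let $M$ be an oriented 3-manifold with $b\ge1$ marked discs in its boundary. Let $\mathrm{Sk}(M;X)$ be the $R$-module of $\mathcal W$-coloured ribbon graphs in $M$ with an incoming end coloured $X_i$ at the $i$-th disc, modulo the Reshetikhin–Turaev relations in balls. The contravariant functor $\mathrm{Sk}(M;-)$ is the *internal skein module*. The *stated skein module* is the comodule
$$S(M)=\int^{X\in\mathcal W_b}\mathrm{Sk}(M;X)\otimes X .$$
It consists of graphs with states, modulo absorbing coupons into the states. Haïoun's comparison map is
$$\mathrm{St}_X:\mathrm{Sk}(M;X)\longrightarrow \mathrm{Hom}_{\mathcal C_b}(X,S(M)),\qquad \alpha\mapsto(x\mapsto[\alpha\otimes x]).$$

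We consider two families.

* **Bordered case.** $M=\Sigma\times[0,1]$, where $\Sigma$ is a compact connected oriented surface with $b\geq1$ marked boundary intervals. We write $\Sigma$ for $M$. Then $\mathrm{Sk}(\Sigma;X)$ is $\mathrm{Hom}(X\rhd\varnothing,\varnothing)$ in the skein category. Stacking gives the internal and the stated skein algebra, and $\mathrm{St}$ is multiplicative by definition.
* **Closed case.** $M=\Sigma_g\times[0,1]$, where $\Sigma_g$ is closed of genus $g\ge2$, with one marked disc. Here $\mathrm{Sk}(M;\mathbf 1)$ is the ordinary skein algebra $\mathrm{Sk}(\Sigma_g)$.

For $n=2$ with the signed twist, $\mathcal W$ is the Temperley–Lieb category. The coend relations are then Lê's boundary relations, by the computation in [Ha, Prop. 3.3]. For general $n$, Section 3 identifies $S(\Sigma)$ with a tensor power of $O$ by means of parallel strands, as [LS] does for the Lê–Sikora algebra.

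### Previous results

Haïoun [Ha, Thm. 3.4 and §4] proved that $\mathrm{St}$ is an isomorphism in the bordered case for $n=2$ and generic $q$. His last remark asks what happens integrally and at roots of unity. Lê and Sikora [LS] treated all $n$, for generic $q$ and one boundary circle.

For any semisimple Lie algebra and generic $q$, Baseilhac, Faitg and Roche [BFR] identify the skein algebra of a bordered surface with the invariants of the stated skein algebra. They identify that of a closed surface with a quantum Hamiltonian reduction; see also [GJS]. They leave open whether the latter is a domain, which is known for $SL_2$ [PS].

These comparisons rely on semisimplicity. The results I know without it concern $X=\mathbf 1$ and small $n$. For $n=2$, the bordered case with $X=\mathbf 1$ is in [CL1]. Korinman and Murakami [KM, Thm. 1.1] show that, over Laurent polynomials, $\mathrm{St}_{\mathbf 1}$ is onto with torsion kernel for $n=2$. Explicit bases show that $\mathrm{Sk}(\Sigma_g)$ is free for $n\le3$ [SW]. For $n\ge4$ I know of no earlier proof that it is torsion-free.

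### What is new

**Theorem A.** *Let $n\ge2$ and let $R$ be any commutative $\Lambda$-algebra. In both the bordered and the closed case, $\mathrm{St}_X$ is an isomorphism for every $X\in\mathcal W_b$. The $R$-modules $\mathrm{Sk}(M;X)$ and $S(M)$ are flat. If $R$ is a field, then $\mathrm{Ext}^i(X,S(M))=0$ for $i>0$.*

Let $\Sigma^\circ$ be $\Sigma_g$ minus an open disc, with one marked interval, and let $\mathrm{Ann}\subset\Sigma^\circ$ be a boundary collar. Put
$$A=S(\Sigma^\circ),\qquad F=S(\mathrm{Ann}).$$
Inclusion gives the quantum moment map $\mu:F\to A$, and filling in the annulus gives $\varepsilon:F\to R$.

**Corollary B.** *Let $n\ge2$ and $g\ge2$.*

1. *Over every $R$ there is an algebra isomorphism $\mathrm{Sk}(\Sigma_g)\cong\big(A/A\mu(\ker\varepsilon)\big)^{\rm inv}$. Both sides are flat over $R$ and commute with every base change.*
2. *$\mathrm{Sk}(\Sigma_g)$ is a domain over $\Lambda$, and over $K(v)$ for every field $K$ of characteristic zero.*

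Some restriction on $M$ is necessary. For $n=2$ at suitable roots of unity, the empty skein vanishes in $S(M)$ when $M$ is a connected sum of two marked balls [CL2], so $\mathrm{St}_{\mathbf 1}$ is not injective. I make no claim about the closed torus or about other Lie types.

The difficulty in the closed case is that $\mathrm{Hom}(X,-)$ is not right exact. We overcome it by resolving the trivial $F$-module by a *bounded* complex built from tilting modules (Proposition 8). At $q=1$, this statement and this way of using it are due to Fargues and Scholze [FS, §VIII.5], in a different context. Our proof of the statement is different from theirs. The use of good filtrations on $A$, and of the quantum Frobenius together with $\mu$, follows [GaJS].

## 2. Good comodules

The braiding $c$ is determined by $c_{V,V}=v^{-1}\check R$, where for $i<j$
$$\check R(e_i\otimes e_i)=q\,e_i\otimes e_i,\qquad \check R(e_i\otimes e_j)=e_j\otimes e_i,$$
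$$\check R(e_j\otimes e_i)=e_i\otimes e_j+(q-q^{-1})\,e_j\otimes e_i.$$
On weight vectors it is triangular:
$$c(x\otimes y)=v^{\,n(\mathrm{wt}\,x,\mathrm{wt}\,y)}\,y\otimes x+\sum y'\otimes x'.\tag{1}$$
Here $\mathrm{wt}\,x'-\mathrm{wt}\,x=\mathrm{wt}\,y-\mathrm{wt}\,y'$ is a nonzero sum of positive roots.

Let $B=\bigoplus B_r$ be the quantum matrix bialgebra, with generators $t_{rs}$, so that $O=B/(\det-1)$. Ordered monomials form a basis of $B$. Giving $t_{rs}$ the filtration degree $rs$ makes $\mathrm{gr}\,B$ a skew polynomial ring in $n^2$ variables.

We regard $B$ and $O$ as objects of $\mathcal C_2$, with coactions $x\mapsto x_{(2)}\otimes \mathsf S(x_{(1)})$ and $x\mapsto x_{(1)}\otimes x_{(2)}$, where $\mathsf S$ is the antipode. The matrix coefficient maps $Y^*\boxtimes Y\to O$ are then morphisms.

We use the following facts, valid over every field and for every $q$.

* **(R1)** The Weyl modules $\Delta(\lambda)$ and dual Weyl modules $\nabla(\lambda)$ have the Weyl characters. The space $\mathrm{Ext}^i(\Delta(\lambda),\nabla(\nu))$ has dimension $1$ if $i=0$ and $\lambda=\nu$, and vanishes otherwise.
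* **(R2)** Tensor products of modules with a good (that is, $\nabla$-) filtration have a good filtration. Each $B_r\in\mathcal C_2$ has a good filtration.
* **(R3)** The tilting modules, those with both a $\Delta$- and a $\nabla$-filtration, are the summands of finite sums of objects of $\mathcal W$. A finite-dimensional module with a good filtration has a finite left resolution by tilting modules whose syzygies have good filtrations. Every finite-dimensional module is isomorphic in the derived category to a bounded complex of tilting modules.

See [Do1, Do2] for the Dipper–Donkin quantum $GL_n$. Its comodule category is monoidally equivalent to that of $B[\det^{-1}]$ [AST]. The facts pass to $SL_n$ through the coalgebra isomorphism
$$O\cong\bigoplus_{j=0}^{n-1}B[{\det}^{-1}]_j.\tag{2}$$
They pass to $\mathcal C_b$ by taking external products.

A *fibre* is a base change from $\Lambda$ to a field. Over $\Lambda$ or over a field, call a comodule *good* if it is a directed union of finite free comodules all of whose fibres have good filtrations. Objects of $\mathcal W_b$ are good. So is $O\in\mathcal C_2$, by (2) and (R2). Over a field, $\mathrm{Ext}^{>0}(X,U)=0$ when $X$ is tilting and $U$ is a summand of a good comodule.

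A *fusion functor* $\Phi:\mathcal C_a\to\mathcal C_b$ divides the $a$ coactions into $b$ ordered groups and tensors the coactions within each group. It does not change the underlying module, and it preserves goodness by (R2).

**Lemma 1.** *Let $C$ be a complex of flat $\Lambda$-modules whose fibres are exact in all homological degrees $\ge a$. Then $C\otimes N$ is exact in those degrees for every $\Lambda$-module $N$.*

*Proof.* By direct limits and prime filtrations, it suffices to treat $N=\Lambda/\mathfrak p$. Take a prime $\mathfrak p$ maximal among those for which the assertion fails. For $s\notin\mathfrak p$ the assertion holds for $\Lambda/(\mathfrak p,s)$. Thus $s$ acts bijectively on $H_i(C/\mathfrak pC)$ for $i\ge a$. This module therefore equals its localization, which is the homology of a fibre and vanishes. ∎

**Lemma 2.** *For $X\in\mathcal W_b$ and $U$ good over $\Lambda$, the module $\mathrm{Hom}(X,U)$ is flat. Its formation commutes with base change and with external products.*

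*Proof.* We may assume $U$ is finite free. Multiplication by $\det$ maps $B_r$ injectively to $B_{r+n}$ on every fibre, so it is split. Hence $O$ is a direct sum of finite projective modules. It follows that $\mathrm{Hom}(X,U)$ is the kernel of a map between finite projective modules, and this description is compatible with base change.

By (R1), the dimension of the kernel on a fibre depends only on the characters of $X$ and $U$. So the map has constant rank. As $\Lambda$ is reduced, its kernel is a direct summand and commutes with base change. The assertion about external products can now be checked on fibres. ∎

In particular $\mathcal W$ over $R$ is the base change of $\mathcal W$ over $\Lambda$. The same then holds for $\mathrm{Sk}(M;X)$ and $S(M)$, by their presentations.

**Lemma 3.** *Let $U\in\mathcal C_a$ be good over $\Lambda$. Let $\Gamma$ be either the forgetful functor or $\mathrm{Hom}(X,\Phi(-))$, where $X\in\mathcal W_b$ and $\Phi$ is a fusion functor. Then*
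$$\int^{Z\in\mathcal W_a}\mathrm{Hom}(Z,U)\otimes\Gamma(Z)\xrightarrow{\ \sim\ }\Gamma(U).$$

*Proof.* Consider the bar complex with terms
$$\bigoplus_{Z_0,\dots,Z_i}\mathrm{Hom}(Z_0,U)\otimes\mathrm{Hom}(Z_1,Z_0)\otimes\dots\otimes\mathrm{Hom}(Z_i,Z_{i-1})\otimes\Gamma(Z_i),$$
augmented by $\Gamma(U)$. We show that it is exact. By Lemmas 1 and 2 we may work over a field, and by direct limits we may take $U$ finite-dimensional.

As a functor of $U$, this complex takes short exact sequences of good comodules to short exact sequences of complexes. It is contractible for $U\in\mathcal W_a$, hence exact for tilting $U$. Now induct on the length of the resolution in (R3). ∎

## 3. Bordered surfaces

Present $\Sigma$ as $b$ discs, one containing each marked interval, joined by $m$ bands. Call the two ends of a band its *legs*, and call one of the two legs dual. Draw each disc with its marking at the bottom and its legs along the top. In $c$ the left strand passes over. In a product, the first factor lies over the second and has its ends on the left.

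Let $\Phi:\mathcal C_{2m}\to\mathcal C_b$ tensor the legs of each disc from left to right. For $Y\in\mathcal W^m$ put
$$[Y]=Y_1^*\boxtimes Y_1\boxtimes\dots\boxtimes Y_m^*\boxtimes Y_m.$$
The gluing formula for skein modules [Wa; GJS, §2], applied along the discs cutting the thickened bands, gives
$$\mathrm{Sk}(\Sigma;X)=\int^{Y}\mathrm{Hom}(X,\Phi[Y]).\tag{3}$$
Its proof works over any ring. One makes a graph transverse to the cutting discs, fuses the strands through each disc, and evaluates in the remaining balls. The only ambiguity is sliding coupons through the discs, which is the coend relation.

**Proof of Theorem A in the bordered case.** Work over $\Lambda$. Cofreeness of $O$ and the Yoneda lemma give
$$\mathrm{Hom}(Z_1\boxtimes Z_2,O)=\mathrm{Hom}(Z_1,Z_2^*)=\int^{Y\in\mathcal W}\mathrm{Hom}(Z_1,Y^*)\otimes\mathrm{Hom}(Z_2,Y).$$
Thus $\int^Y\mathrm{Hom}(Z,[Y])=\mathrm{Hom}(Z,O^{\boxtimes m})$ for $Z\in\mathcal W_{2m}$. Put $\Gamma=\mathrm{Hom}(X,\Phi(-))$. By (3), Yoneda and Lemma 3,
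$$\mathrm{Sk}(\Sigma;X)=\int^Z\!\!\int^Y\mathrm{Hom}(Z,[Y])\otimes\Gamma(Z)=\mathrm{Hom}\big(X,\Phi(O^{\boxtimes m})\big).$$
Lemma 3 for the forgetful functor now gives
$$S(\Sigma)=\Phi(O^{\boxtimes m}).\tag{4}$$
Under these identifications $\mathrm{St}_X$ is the identity. The comodule (4) is good, so the remaining assertions, over every $R$, follow from Lemma 2 and (R1). ∎

Under (4), a tensor product of matrix coefficients is represented by one strand along each band. Stacking two such graphs gives the following rule.

**(P)** To multiply $x$ by $x'$, shuffle the legs of $x$ over those of $x'$ using $c$. Stop when the colours are in the order $(Y,Y')$ at each ordinary leg and $(Y'^*,Y^*)$ at each dual leg. Then multiply in $O^{\otimes m}$.

Over a field, $O$ is also the coend of $Y^*\boxtimes Y$ over *all* finite-dimensional comodules. By (3), allowing all these colours does not change $S(\Sigma)$. We use this in Section 6.

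The next lemma uses a filtration argument in the spirit of [BFR].

**Lemma 4.** *Let $b=1$ and let the ground ring be a Noetherian domain $D$. Then $S(\Sigma)$ is left Noetherian. Every finitely generated left $S(\Sigma)$-module becomes free over $D[1/s]$ for some nonzero $s\in D$.*

*Proof.* Let $u^j_{rs}$ be the coefficient $e^*_{n+1-r}\otimes e_s$ in the $j$-th band. These elements generate $S(\Sigma)$, because the braid in (P) is invertible. Number the legs from left to right. For a generator $u$ put
$$\delta(u)=-\sum_a a\,(\mathrm{wt}_a u,2\rho),$$
where $\mathrm{wt}_a$ is the weight at leg $a$ and $2\rho$ is the sum of the positive roots.

Let $u\circ u'$ be the result of (P) with the crossings between *different* legs replaced by flips. Those crossings involve a leg $a$ of $u$ and a leg $a'<a$ of $u'$. So by (1), $uu'$ is a power of $v$ times $u\circ u'$, plus terms $u_1\circ u_1'$ of smaller total $\delta$. This triangular system is invertible.

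Generators of different bands commute under $\circ$. Within one band, $c_{V^*,V^*}$ is the transpose of $c_{V,V}$, and it has matrix $v^{-1}\check R$ in the reversed dual basis. The coend relation for $c_{V,V}$ therefore gives the quantum matrix relations. That is, any two generators commute under $\circ$ up to a power of $q$, except that
$$u_{r's'}\circ u_{rs}-u_{rs}\circ u_{r's'}=(q-q^{-1})\,u_{rs'}\circ u_{r's}\qquad(r<r',\ s<s').$$

Give $u=u^j_{rs}$ the filtration degree $\kappa+2n^2\delta(u)+rs$, with $\kappa$ large enough to make all these degrees positive. Then $\mathrm{gr}\,S(\Sigma)$ is a quotient of a skew polynomial ring over $D$ whose parameters are powers of $v$. It suffices to prove both assertions for such a ring.

That ring is Noetherian. Given a left ideal and a monomial order, let $I_\alpha\subset D$ be the ideal of leading coefficients at the monomial $x^\alpha$. The quotient module has a well-ordered filtration with factors $D/I_\alpha$. The ideal $\bigoplus I_\alpha x^\alpha\subset D[x]$ is finitely generated, so only finitely many distinct $I_\alpha$ occur. Invert a nonzero element of each nonzero one. This proves the second assertion for cyclic modules, and hence for finitely generated ones. ∎

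## 4. Closing the surface

From now on $M=\Sigma_g\times[0,1]$. It is obtained from $\Sigma^\circ\times[0,1]$ by attaching a 2-handle along $\mathrm{Ann}\times\{0\}$. The union of $\mathrm{Ann}\times[0,1]$ and the handle is a ball. Evaluation in this ball is $\varepsilon$, which under (4) is the counit of $O$. Define
$$\partial:A\otimes F\to A,\qquad \partial(a\otimes x)=a\mu(x)-a\varepsilon(x).$$

**Lemma 5.** *For $X\in\mathcal W$ there are exact sequences, compatible with $\mathrm{St}$,*
$$\mathrm{Hom}(X,A\otimes F)\xrightarrow{\partial}\mathrm{Hom}(X,A)\to\mathrm{Sk}(M;X)\to0,$$
$$A\otimes F\xrightarrow{\partial}A\to S(M)\to0 .$$

*Proof.* By Lemma 2 we may work over $\Lambda$. By general position, $\mathrm{Sk}(\Sigma^\circ;X)=\mathrm{Hom}(X,A)$ surjects onto $\mathrm{Sk}(M;X)$. The kernel is spanned by the differences $\gamma-\gamma'$, where $\gamma'$ is obtained by sliding a strand of $\gamma$ over the handle.

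Apply Lemma 3 to $A\boxtimes F$ and use the bordered case. This shows that the image of $\partial$ is spanned by the elements
$$\big(\alpha\cdot\mu(\beta)-\alpha\cdot\varepsilon(\beta)\big)\circ f,\tag{5}$$
with $f:X\to Y\otimes Z$, $\alpha\in\mathrm{Sk}(\Sigma^\circ;Y)$ and $\beta\in\mathrm{Sk}(\mathrm{Ann};Z)$. These elements vanish in $M$, because there $\beta$ lies in a ball underneath $\alpha$.

Conversely, consider a handle slide. Pull a finger of the strand along the sliding band. We may then assume that $\gamma$ and $\gamma'$ agree above height $1/2$, and that below this height they consist of arcs $\beta,\beta'$ in $\mathrm{Ann}\times[0,1/2]$. These arcs have the same ends and become isotopic once the handle is attached.

Pull the two strands at height $1/2$ to the marking. This gives $\gamma=(\alpha\cdot\mu(\beta))\circ f$ and $\gamma'=(\alpha\cdot\mu(\beta'))\circ f$, with $f=\mathrm{id}_X\otimes\mathrm{coev}$. Since $\varepsilon(\beta)=\varepsilon(\beta')$, the difference is a combination of elements (5).

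This proves the first sequence. For the second, apply $\int^X(-)\otimes X$ and Lemma 3. ∎

## 5. Resolving the trivial $F$-module

In this section the ground ring is any field $k$, and $d=n^2-1$. We view $\mathbf 1$ as an $F$-module through $\varepsilon$.

Give $\mathcal C_2$ the tensor product that is reversed in the first factor. Then $B$ and $O$ are algebras in $\mathcal C_2$. The maps
$$c_{U\otimes Y,U'}\otimes1:\ U\otimes Y\otimes U'\otimes Y'\to U'\otimes U\otimes Y\otimes Y'$$
make $\Phi:\mathcal C_2\to\mathcal C$ monoidal, and (P) says that $F=\Phi(O)$ as an algebra.

Let $E=\Phi(B)$ be the reflection equation algebra. It is graded and generated by $E_1=V^*\otimes V$. Since $\det$ is invariant under both coactions, $f=\det-1$ is an invariant central non-zero-divisor of $E$, and $F=E/fE$.

**Lemma 6.** *Every left $E$-module has projective dimension at most $n^2$. The module $\mathbf 1$ has a finite resolution in $\mathcal C$ by modules $E\otimes U_i$ with $\dim U_i<\infty$.*

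*Proof.* Filter the normalized bar resolution $E\otimes E_{>0}^{\otimes\bullet}\otimes N$ of a module $N$ by the total degree $w$ of the middle factors. The two outer faces lower $w$. So the $w$-th graded piece is $E\otimes \mathrm{Bar}_w(E)\otimes N$, where $\mathrm{Bar}_w$ is the degree $w$ part of the reduced bar complex of a connected graded algebra.

Since $\Phi$ is monoidal, $\mathrm{Bar}_w(E)\cong\Phi(\mathrm{Bar}_w(B))$. This complex is exact for $w>n^2$. Indeed, the Koszul resolution shows this for the skew polynomial ring $\mathrm{gr}\,B$, and it follows for $B$.

The part $w\le n^2$ of the bar resolution is therefore still a resolution, and it has the required form. ∎

**Lemma 7.** *As a left module over the underlying algebra of $F$, $\mathbf 1$ has projective dimension at most $d$.*

*Proof.* It suffices to show that this dimension is finite. In that case $\mathrm{pd}_E\mathbf 1=1+\mathrm{pd}_F\mathbf 1$ [We, 4.3.3], and Lemma 6 applies. We use an action of $E$ by $q$-difference operators, as in [Jo].

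*Step 1: the action.* Let $P=\bigoplus P_r$ be the quantum symmetric algebra of $V$, with $x_jx_i=qx_ix_j$ for $i<j$. Put $K_ix^a=q^{2a_i}x^a$. For this step we work over $\Lambda$.

The algebra $F$ acts on any comodule $U$ by encircling a $U$-coloured strand. Explicitly, the coefficient $\phi\otimes y\in Y^*\otimes Y$ acts by
$$u\mapsto(\phi\otimes1)\,c_{U,Y}c_{Y,U}(y\otimes u).$$
Take $U=P_r$, pull the action back to $E$, and rescale the action of $E_j$ by $v^{2jr}$. Now $\det$ acts by $q^{2r}$. Also $E_1$ acts through the double braiding $J$ of $V\otimes P_r$ computed with $\check R$.

Let $\mathrm m:V\otimes P_r\to P_{r+1}$ be multiplication, and define $\tau:P_{r+1}\to V\otimes P_r$ by
$$\tau(p)=\sum_i e_i\otimes x_i^{-1}K_1\cdots K_{i-1}(K_i-1)\,p .$$
Evaluation on ordered monomials shows that $\tau$ is induced by $(q^2-1)\sum_{j=0}^r q^j\check R_1\cdots\check R_j$. So it is a comodule map. By telescoping, $\mathrm m\tau=q^{2r+2}-1$.

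Over $\mathbb Q(v)$ we have $V\otimes P_r\cong P_{r+1}\oplus\ker\mathrm m$, and $J$ acts on these summands by $q^{2r}$ and $q^{-2}$. Hence $J=q^{-2}(1+\tau\mathrm m)$, and the action on $P$ is
$$e_i^*\otimes e_j\mapsto q^{-2}\big(\delta_{ij}+x_i^{-1}K_1\cdots K_{i-1}(K_i-1)x_j\big),\qquad \det\mapsto K_1\cdots K_n.\tag{6}$$
Over $\Lambda$, an element of the quantum torus generated by the $x_i^{\pm1}$ and $K_i^{\pm1}$ is zero if it kills $P$. So (6) defines a homomorphism from $E$ to this quantum torus. Specialize it to $k$.

*Step 2: a Čech complex.* For $I\subset\{1,\dots,n\}$, let $N_I$ be the span of the Laurent monomials $x^a$ with $\sum a_j=0$ and $a_j\ge0$ for $j\notin I$. It is stable under (6), because $K_i-1$ kills monomials with $a_i=0$. Since $\det$ acts as $1$, it is an $F$-module. Moreover $N_\varnothing=\mathbf 1$. The Čech complex
$$0\to N_\varnothing\to\bigoplus_{|I|=1}N_I\to\dots\to N_{\{1,\dots,n\}}\to0$$
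is exact, since $x^a\in N_I$ exactly when $I$ contains the proper subset $\{j:a_j<0\}$.

Suppose $i\in I$. On $N_I[s^{\pm1}]$ replace the operator $K_i$ by $sK_i$. This preserves the relations of the quantum torus and the stability argument above. We get an $E$-module on which $f$ acts as $s-1$. Thus $f$ is injective on it, with cokernel $N_I$.

Reducing a finite projective resolution of this $E$-module modulo $f$ shows that $\mathrm{pd}_FN_I<\infty$ for $I\ne\varnothing$. The Čech complex then gives $\mathrm{pd}_F\mathbf 1<\infty$. ∎

Let $\mathcal M$ be the abelian category of left $F$-modules in $\mathcal C$. Let $\mathcal P\subset\mathcal M$ consist of the direct summands of the modules $F\otimes T$ with $T$ tilting.

**Proposition 8.** *There are a bounded complex $Q$ of objects of $\mathcal P$ and a quasi-isomorphism $Q\to\mathbf 1$.*

*Proof.* We have $\mathrm{Ext}^i_{\mathcal M}(F\otimes U,N)=\mathrm{Ext}^i_{\mathcal C}(U,N)$. So there are no higher extensions from an object of $\mathcal P$ to an object of $\mathcal P$ or to $\mathbf 1$. Consequently $K^b(\mathcal P)\to D^b(\mathcal M)$ is fully faithful, and derived morphisms from its objects to $\mathbf 1$ are represented by chain maps.

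The essential image $\mathcal T$ is triangulated. It is closed under summands, because $K^b(\mathcal P)$ is idempotent complete [BS]. By (R3) it contains $F\otimes U$ for every finite-dimensional $U$. We must show that $\mathbf 1\in\mathcal T$.

Reduce the resolution in Lemma 6 modulo $f$. The result $L$ lies in $\mathcal T$. Since $f$ acts as zero on $\mathbf 1$, we have $H_0L=H_1L=\mathbf 1$ and no other homology. So there is a triangle
$$\mathbf 1[1]\to L\to\mathbf 1\xrightarrow{\,u\,}\mathbf 1[2].$$
By the octahedral axiom, the cone of $u^r:\mathbf 1\to\mathbf 1[2r]$ lies in $\mathcal T$ for all $r\ge1$. If $u^r=0$, this cone has a shift of $\mathbf 1$ as a summand. It remains to show that $\mathrm{Ext}^j_{\mathcal M}(\mathbf 1,\mathbf 1)=0$ for large $j$.

Resolve the first argument by the bar resolution $F\otimes F^{\otimes\bullet}$. Resolve the second by injective objects of $\mathcal C$, with $F$ acting through $\varepsilon$. There are no higher extensions between these terms. The resulting double complex gives a spectral sequence
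$$\mathrm{Ext}^a_{\mathcal C}\big(\mathrm{Tor}^F_i(\mathbf 1,\mathbf 1),\mathbf 1\big)\Longrightarrow\mathrm{Ext}^{a+i}_{\mathcal M}(\mathbf 1,\mathbf 1).$$
The Tor groups are finite-dimensional by Lemma 4, and vanish for $i>d$ by Lemma 7. By (R3), $\mathrm{Ext}^a_{\mathcal C}(U,\mathbf 1)=0$ for large $a$ whenever $U$ is finite-dimensional. So only finitely many terms are nonzero. ∎

## 6. Vanishing of Tor

Let $H=PGL_n$ and $\pi=\pi_1(\Sigma_g)$. The hypothesis $g\ge2$ enters through a theorem of Liebeck and Shalev [LiSh]: in every characteristic,
$$\dim\mathrm{Hom}(\pi,H)=(2g-1)d.\tag{7}$$

**Lemma 9.** *Let $k$ be a field in which $v$ has finite order, and let $\ell$ be the order of $q^2$. There is a fully faithful ribbon functor $\mathrm{Fr}:\mathrm{Rep}\,H\to\mathcal C$ that preserves underlying spaces and multiplies weights by $\ell$. It has the following properties.*

1. *Its tensor structure is multiplication by a bicharacter of the weights, with values in the powers of $v$.*
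2. *The two braidings between $\mathrm{Fr}\,Y$ and any comodule equal their leading terms in (1), and are mutually inverse.*
3. *$O$ is a projective right module over the subalgebra $Z$ of matrix coefficients of the objects $\mathrm{Fr}\,Y$.*

*Proof.* The Hopf algebra $B[\det^{-1}]$ is a twist of the Dipper–Donkin algebra with parameter $q^{\pm2}$, by a bicharacter of $\mathbb Z^n$ with values in the powers of $q$ [AST]. In the latter algebra, the $\ell$-th powers of the generators are central. They generate a copy of the bialgebra $k[M_n]$, with determinant $\det^\ell$ [DD; Do2, Ch. 3].

This gives a monoidal functor $\mathrm{Fr}:\mathrm{Rep}\,GL_n\to\mathcal C$ with property 1. By (2) it is fully faithful on the representations of each fixed degree.

Let $V'$ be the image of the standard representation. If $\ell\ge2$, the weights $\ell\epsilon_i+\epsilon_j$ of $V'\otimes V$ are pairwise distinct. If $\ell=1$, then $q-q^{-1}=0$. In both cases the braidings between $V'$ and $V$ equal their leading terms. This passes to tensor products, duals, sums and subquotients, hence to every pair $(\mathrm{Fr}\,Y,U)$. For $Y\in\mathrm{Rep}\,H$ the double braiding acts by $q^{2\ell(\alpha,\lambda)}=1$, with $\alpha$ in the root lattice. This proves property 2.

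The induced braiding on the square of the standard representation is $GL_n$-equivariant, and it is the flip times a diagonal matrix. So it is a scalar multiple of the flip. By the hexagon identities, the induced braiding is the flip on representations of degree zero. The twist is then a monoidal automorphism of the identity functor of $\mathrm{Rep}\,H$. It is trivial because $H$ has trivial centre.

Finally, the ordered monomials with exponents less than $\ell$ form a basis of $B[\det^{-1}]$ over the twisted copy of $k[GL_n]$. Each homogeneous component of $k[GL_n]$ is an invertible $k[H]$-module. Twisting by a bicharacter preserves projectivity of graded modules. So property 3 follows from (2). ∎

**Proposition 10.** *Over every field, $\mathrm{Tor}_i^F(A,\mathbf 1)=0$ for $i>0$.*

*Proof.* First suppose that $v$ has finite order $N$. With colours in $\mathrm{Rep}\,H$, the stated skein algebras of $\mathrm{Ann}$ and $\Sigma^\circ$ are $k[H]$ and $k[H^{2g}]$. Their moment map is pull-back along the product of commutators $h:H^{2g}\to H$.

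Applying $\mathrm{Fr}$ to the colours gives injections
$$k[H]\to F,\qquad k[H^{2g}]\to A,$$
with images $Z$ and $Z_A=Z^{\otimes2g}$. They commute with $\mu$ and $\varepsilon$. They are multiplicative up to the bicharacter of Lemma 9(1).

By (P) and Lemma 9(2), right multiplication by $Z_A$ on $A$ differs from multiplication in $O^{\otimes2g}$ by a bicharacter of the leg weights. So $A$ is a projective right $Z_A$-module, by Lemma 9(3).

Choose generators $z_1,\dots,z_r$ of the ideal of $1\in H$ that are weight vectors for conjugation. Let $w_j\in F$ be the image of $z_j^N$. Its weight is divisible by $N$, so the bicharacters in Lemma 9(1) and (2) are trivial on it. This has two consequences.

* Each $w_j$ is central in $F$, and $\varepsilon(w_j)=0$. Indeed, by Lemma 9(2) we may change all crossings with its strands. This reverses the stacking order at the cost of one braiding at the marking, and that braiding is the flip.
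* Right multiplication by $\mu(w_j)$ on $Z_A$ is ordinary multiplication by $(z_j\circ h)^N$ on $k[H^{2g}]$.

By (7), these functions cut out a subset of codimension $d$ in the smooth variety $H^{2g}$. Their Koszul cohomology therefore vanishes in degrees less than $d$. By projectivity, the Koszul cohomology $H^j(w;A)$ also vanishes for $j<d$.

We finish with the usual acyclicity argument. By Lemma 7, choose a projective resolution $P_\bullet$ of $\mathbf 1$ of length at most $d$, and put $C=A\otimes_FP_\bullet$. Form the Koszul double complex of $w$ on $C$, placing Koszul degree $j$ on $C_i$ in total degree $j-i$. Since $H^j(w;C_i)=0$ for $j<d$, it has no cohomology in negative total degree.

On the other hand, the $w_j$ kill the homology of $C$. If $t$ is maximal with $H_tC\ne0$, the cohomology in total degree $-t$ is $H^0(w;H_tC)=H_tC$. Hence $t=0$.

Now let $k$ be arbitrary, and let $D$ be the image of $\Lambda$ in $k$. Over $D$, the bar complex $A\otimes F^{\otimes\bullet}$ has flat terms. By Lemma 4 its homology modules $H_j$ are finitely generated over $A$. Fix $i>0$, and choose $s\ne0$ so that $H_0,\dots,H_i$ become free over $D[1/s]$.

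Then $H_i$ commutes with base change from $D[1/s]$. A maximal ideal of $D[1/s]$ has finite residue field, and over that field we have just proved the vanishing. So the free module $H_i[1/s]$ is zero, and the result over $k$ follows. ∎

## 7. Proof of Theorem A in the closed case

Write $S=S(M)$. For a left $F$-module $N$ in $\mathcal C$, let $\mathcal B(N)=A\otimes F^{\otimes\bullet}\otimes N$ be the bar complex, and put $\mathcal B=\mathcal B(\mathbf 1)$. The terms of $\mathcal B$ are good. Lemma 5 says that
$$H_0\mathcal B=S,\qquad H_0\mathrm{Hom}(X,\mathcal B)=\mathrm{Sk}(M;X).$$

**Over a field.** Take $Q$ from Proposition 8 and consider
$$\mathcal B\longleftarrow\mathrm{Tot}\,\mathcal B(Q)\longrightarrow A\otimes_FQ .$$
Both maps are quasi-isomorphisms, and they remain so after applying $\mathrm{Hom}(X,-)$, for the following reasons.

* For the left map, tensor the cone of $Q\to\mathbf 1$ with $A\otimes F^{\otimes i}$. The result is a *bounded* exact complex of $\mathrm{Hom}(X,-)$-acyclic objects, so it stays exact.
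* For the right map, $\mathcal B(F\otimes T)\to A\otimes T$ is a homotopy equivalence in $\mathcal C$, and we pass to summands.

The complex $A\otimes_FQ$ is bounded and has $\mathrm{Hom}(X,-)$-acyclic terms. By Proposition 10, its map to $S$ is a quasi-isomorphism. Hence
$$H_i\mathrm{Hom}(X,\mathcal B)\cong\mathrm{Ext}^{-i}_{\mathcal C}(X,S)\qquad\text{for all }i\in\mathbb Z.$$
The left side vanishes for $i<0$ and the right side vanishes for $i>0$. So both vanish for $i\ne0$. All our maps commute with the augmentations to $S$, so for $i=0$ the isomorphism is $\mathrm{St}_X$. This proves the theorem over fields.

**Over any ring.** Over $\Lambda$, the complexes $\mathcal B$ and $\mathrm{Hom}(X,\mathcal B)$ have flat terms and commute with base change, by Lemma 2. We have shown that their fibres are exact in positive degrees. By Lemma 1 they remain exact there after tensoring with any module. Hence $S$ and $\mathrm{Sk}(M;X)$ are flat over $\Lambda$.

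Now consider the augmented cobar complex
$$0\to\mathrm{Sk}(M;X)\xrightarrow{\mathrm{St}_X}\mathrm{Hom}_\Lambda(X,S)\to\mathrm{Hom}_\Lambda(X,S\otimes O)\to\mathrm{Hom}_\Lambda(X,S\otimes O^{\otimes2})\to\cdots$$
Its terms are flat. Over a field the unaugmented complex computes $\mathrm{Ext}^*_{\mathcal C}(X,S)$, so all fibres are exact. By Lemma 1 it is exact after tensoring with any $R$. Exactness at its first two terms says that $\mathrm{St}_X$ is an isomorphism over $R$. ∎

**Proof of Corollary B(1).** Take $X=\mathbf 1$ and use Lemma 5. The isomorphism is multiplicative because $A^{\rm inv}=\mathrm{Sk}(\Sigma^\circ;\mathbf 1)\to\mathrm{Sk}(\Sigma_g)$ is a surjective algebra map. ∎

## 8. Proof of Corollary B(2)

We deform from $v=1$. The main point is that, over $\Lambda$,
$$\bigcap_j(v-1)^jS=0.\tag{8}$$

Choose a $\overline{\mathbb Q}$-point on each irreducible component of $\mathrm{Hom}(\pi,H)_{\overline{\mathbb Q}}$. Let $p\nmid 2n$ be a prime at which all these points are integral. All but finitely many primes qualify. Specialize $v$ to a primitive $p$-th root of unity $\zeta$, and put $D=\mathbb Z[\zeta]$ and $k=\mathbb Q(\zeta)$.

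Here $N=\ell=p$, so the bicharacters of Section 6 are trivial. Thus $Z_A=k[H^{2g}]$ as an algebra, and the crossing argument in Proposition 10 shows that it is central in $A_k$. Its form $Z_D=D[H^{2g}]$ lies in $A_D$.

The module $A_D$ is finite over $Z_D$. Indeed, $O_D$ is finite over the copy of $D[SL_n]$ generated by the $t_{rs}^p$, and $D[SL_n]$ is finite over $D[H]$. So $S_D$ is a finite $Z_D$-module. It is $D$-torsion-free by Theorem A.

The complex $C$ in the proof of Proposition 10 is a projective $Z_A$-resolution of $S_k$ of length at most $d$. By the Auslander–Buchsbaum formula, the associated primes of $S_k$ have height at most $d$. But $S_k$ is supported on $\mathrm{Hom}(\pi,H)$, which has codimension $d$. Hence every associated prime of $S_D$ defines the closure of a component of $\mathrm{Hom}(\pi,H)_k$.

By the choice of $p$, each such closure meets the locus $\zeta=1$. So every element of $1+(\zeta-1)Z_D$ acts injectively on $S_D$. Krull's intersection theorem gives $\bigcap_j(\zeta-1)^jS_D=0$.

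An element of the intersection (8) is therefore divisible by the $p$-th cyclotomic polynomial for infinitely many $p$. By Theorem A and Lemma 4, $S$ embeds in a free module over some $\Lambda[1/s]$, which is a unique factorization domain. This proves (8).

Let $K$ be a field of characteristic zero. By flatness, each $S/(v-1)^jS$ is $\mathbb Z$-torsion-free. So (8) also holds for $S\otimes\mathbb Q$. It then holds for $S\otimes K$, which is a direct sum of copies of $S\otimes\mathbb Q$. By Theorem A, the skein algebra over $K[v^{\pm1}]$ embeds in $S\otimes K$. It is therefore torsion-free and $(v-1)$-adically separated.

By Corollary B(1), its reduction at $v=1$ is $K[\mathrm{Hom}(\pi,SL_n)]^{SL_n}$. For the signed twist, one first rescales graphs by signs using a spin structure [Ba, Wg]. The scheme $\mathrm{Hom}(\pi,SL_n)$ is geometrically integral in characteristic zero [RBC; Si, §11], so this reduction is a domain.

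Write two nonzero elements as $(v-1)^ia$ and $(v-1)^ja'$, with $a$ and $a'$ nonzero modulo $v-1$. Then $aa'\neq0$, so their product is nonzero by torsion-freeness. Thus the skein algebra over $K[v^{\pm1}]$ is a domain. So is its localization over $K(v)$. So is the skein algebra over $\Lambda$, which embeds in it by flatness. ∎

## References

* [AST] M. Artin, W. Schelter, J. Tate, *Quantum deformations of $GL_n$*, Comm. Pure Appl. Math. 44 (1991).
* [Ba] J. Barrett, *Skein spaces and spin structures*, Math. Proc. Cambridge Philos. Soc. 126 (1999).
* [BFR] S. Baseilhac, M. Faitg, P. Roche, *Noetherian and affine properties of quantum moduli and $\mathfrak g$-skein algebras*, arXiv:2302.00396.
* [BS] P. Balmer, M. Schlichting, *Idempotent completion of triangulated categories*, J. Algebra 236 (2001).
* [CKM] S. Cautis, J. Kamnitzer, S. Morrison, *Webs and quantum skew Howe duality*, Math. Ann. 360 (2014).
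* [CL1] F. Costantino, T. Lê, *Stated skein algebras of surfaces*, arXiv:1907.11400.
* [CL2] F. Costantino, T. Lê, *Stated skein modules of 3-manifolds and TQFT*, arXiv:2206.10906.
* [DD] R. Dipper, S. Donkin, *Quantum $GL_n$*, Proc. London Math. Soc. 63 (1991).
* [Do1] S. Donkin, *Standard homological properties for quantum $GL_n$*, J. Algebra 181 (1996).
* [Do2] S. Donkin, *The $q$-Schur algebra*, Cambridge University Press, 1998.
* [FS] L. Fargues, P. Scholze, *Geometrization of the local Langlands correspondence*, arXiv:2102.13459.
* [GaJS] I. Ganev, D. Jordan, P. Safronov, *The quantum Frobenius for character varieties and multiplicative quiver varieties*, arXiv:1901.11450.
* [GJS] S. Gunningham, D. Jordan, P. Safronov, *The finiteness conjecture for skein modules*, arXiv:1908.05233.
* [Ha] B. Haïoun, *Relating stated skein algebras and internal skein algebras*, SIGMA 18 (2022), 042.
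* [Jo] D. Jordan, *Quantized multiplicative quiver varieties*, Adv. Math. 250 (2014).
* [KM] J. Korinman, J. Murakami, *Relating quantum character varieties and skein modules*, arXiv:2211.04252.
* [LiSh] M. Liebeck, A. Shalev, *Fuchsian groups, finite simple groups and representation varieties*, Invent. Math. 159 (2005).
* [LS] T. Lê, A. Sikora, *Stated $SL(n)$-skein modules and algebras*, arXiv:2201.00045.
* [PS] J. Przytycki, A. Sikora, *Skein algebras of surfaces*, arXiv:1602.07402.
* [RBC] A. Rapinchuk, V. Benyash-Krivetz, V. Chernousov, *Representation varieties of the fundamental groups of compact orientable surfaces*, Israel J. Math. 93 (1996).
* [Si] C. Simpson, *Moduli of representations of the fundamental group of a smooth projective variety II*, Publ. Math. IHÉS 80 (1994).
* [SW] A. Sikora, B. Westbury, *Confluence theory for graphs*, Algebr. Geom. Topol. 7 (2007).
* [Wa] K. Walker, *TQFTs*, notes, 2006.
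* [We] C. Weibel, *An introduction to homological algebra*, Cambridge University Press, 1994.
* [Wg] Z. Wang, *The classical limit for stated $SL_n$-skein modules*, arXiv:2401.14753.
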